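\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\hol}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sP}{\mathcal P}
\newcommand{\sK}{\mathcal K}
\newcommand{\sW}{\mathcal W}
\newcommand{\sV}{\mathcal V}
\newcommand{\sG}{\mathcal G}
\newcommand{\Proof}{\noindent{\it Proof. }}
\newcommand{\QED}{\hspace*{\fill}$Q.E.D.$\medskip}
\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}

\begin{document}

\title[Fibrations over symplectomorphic surfaces]{Deformation in the large of fibrations over symplectomorphic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

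\begin{abstract}
Polarized algebraic surfaces can be symplectomorphic without being deformation equivalent. We prove that the difference disappears after a stabilization: if one blows up the base points of a pencil of high degree and takes the fibre product over $\PP^1$ with one suitable family of torus bundles, the resulting complex manifolds are deformation equivalent. The same surfaces are also the bases of deformation equivalent fibrations whose fibres are quotients of affine space by a solvable group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sC(M)$ be the space of complex structures on a compact differentiable manifold $M$. Two structures are deformations in the large of each other, or \emph{deformation equivalent}, if they lie in the same connected component of $\sC(M)$. By Kuranishi's theorem \cite{ku}, this amounts to joining them by a chain of holomorphic families.

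The usual way to control a component is to find a holomorphic fibration which survives all deformations. This was done by Catanese \cite{cat04} for principal torus bundles over curves, by Catanese and Frediani \cite{cf} for certain elliptic bundles over $2$-dimensional tori, and by Rollenske \cite{rol} for many nilmanifolds. In these arguments the base deforms together with the total space, and its deformation class is an invariant of the component.

In \cite{cf} the quotients of $\C^n$ by nilpotent or solvable groups are proposed as the next class to be understood. The two cases differ. Small deformations of nilmanifolds with invariant complex structure are again of this kind, by the recent theorem of Hasegawa, Sillari and Tomassini \cite{hst}, while Nakamura \cite{nak} found a solvable quotient of $\C^3$ whose torus fibration is destroyed by a small deformation. This leads to the following question. If a fibration is destroyed along a path of complex structures and then reappears, must its base return to the same deformation class?

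The test case is that of algebraic surfaces, where the deformation class is known to be a very fine invariant (see also \cite{cw}).

\medskip
{\bf Theorem (Manetti \cite{man}, Catanese \cite{cat09}).} {\em For each $N$ there are $N$ surfaces with ample canonical bundle which are pairwise not deformation equivalent, but are symplectomorphic for K\"ahler forms in the canonical class.}
\medskip

Say that polarized manifolds $(S_i,L_i)$ are \emph{symplectomorphic} if they are so for K\"ahler forms in the classes $c_1(L_i)$. We show that any such surfaces become deformation equivalent after a stabilization.

\medskip
{\bf Main Theorem \ref{main}.} {\em Let $(S_1,L_1),\dots,(S_N,L_N)$ be symplectomorphic polarized smooth projective surfaces. For $k$ large and divisible, let $Y_i\to\PP^1$ be obtained by blowing up the base points of a general pencil in $|kL_i|$.

1) There is a compact complex manifold $\sW$, with a holomorphic submersion $\sW\to\PP^1$ which is differentiably a product $\PP^1\times F$, such that
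$$Y_1\times_{\PP^1}\sW,\ \dots,\ Y_N\times_{\PP^1}\sW$$
are deformation equivalent.

2) There are deformation equivalent compact complex manifolds $Z_i$, with holomorphic submersions $Z_i\to Y_i$ whose fibres are quotients of a complex affine space by a solvable group of affine transformations.

In both cases the equivalence is given by paths of complex structures on the total space of one differentiable fibre bundle over a $4$-manifold $M$. At the ends of the paths, the bundle projection is the holomorphic map to $Y_i\cong M$. In case 1) the bundle is $M\times F$.}
\medskip

Thus one component of $\sC(M\times F)$ can contain structures fibred, by the first projection, over arbitrarily many deformation classes of surfaces of general type (Corollary \ref{many}). The same happens for bundles with solvable fibres, so that the principle used in \cite{cat04,cf,rol} fails for them even when both ends of the deformation are fibred.

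The proof starts from a theorem of Auroux and Katzarkov \cite{ak}, by which the $Y_i$ are branched coverings of a ruled surface with isotopic branch curves, up to creation of nodes. Along the isotopy the ramification curve is still a Riemann surface over $\PP^1$. Only one function on it fails to be holomorphic, namely the position $p$ of the branch points in the rulings. We introduce a family of tori and let its lattice act on the rulings by translations. A holomorphic section of this family can then be used to displace the branch points. Since the periods vary, the displacement is a real algebraic function, in general not holomorphic, and such functions approximate $p$.

The families of tori are of the type introduced by Blanchard \cite{bla} (see also \cite{som,cat04}). Deforming a manifold by letting its fundamental group act through additional flows is the mechanism of Nakamura \cite{nak} and Ghys \cite{gh}. The new step is the combination of the two in Proposition \ref{integrable}, which gives a complex structure from a covering that is not holomorphic.

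The theorem has definite limits. The family $\sW$ depends on the surfaces and is not a holomorphic product, so we do not prove that $S_1\times F$ and $S_2\times F$ are deformation equivalent for some complex manifold $F$. Nor do we treat bases of higher dimension, or surfaces which are only known to be diffeomorphic.

\section{Branched coverings of a ruled surface: generalities}

We put $B:=\PP^1$ and $I:=[0,1]$. Let $\FF\to B$ be the blow up of $\PP^2$ at a point $o$. The complement of its exceptional curve is the total space of $\hol(1):=\hol_B(1)$.

For a smooth map $f:Y\to\FF$ we let $\pi:Y\to B$ be the induced map, $R$ the critical set of $f$, and $C$ the inverse image of the exceptional curve. Outside $C$, the map $f$ is a section $x$ of $\pi^*\hol(1)$.

\begin{df}\label{adapted}
Let $Y$ be a compact connected $4$-manifold. We call $f$ an {\bf adapted covering} if $R\cap C=\emptyset$ and $R$ is covered by smooth charts, with coordinates $(y,w)\in\C^2$, in which
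$$x=a(z)+b(z)\,x_0 .$$
Here $z$ is a holomorphic coordinate on $B$, $a$ and $b$ are smooth local sections of $\hol(1)$, $b$ has no zeros, and $z,x_0$ are as in one row of the table
$$
\begin{array}{c|c|c|c|c}
 & z & x_0 & v & s\\ \hline
{\rm (i)} & w & y^2 & \partial_y & 2y\\
{\rm (ii)} & w & y^3-3wy & \partial_y & 3(y^2-w)\\
{\rm (iii)} & w^2-y^2 & w & y\partial_w+w\partial_y & y
\end{array}
$$
The covering is {\bf holomorphic} if $Y$ is a complex surface and all these data are holomorphic.
\end{df}

The last two columns fix notation: $v(z)=0$, $v(x_0)=s$, and $R=\{s=0\}$. The origins of the charts (ii) and (iii) are the \emph{special points}. We shrink the charts so that they miss $C$, and so that each special point lies in only one of them.

An \emph{isotopy} is a smooth proper family $f_\tau:Y_\tau\to\FF$, $\tau\in I$, of adapted coverings, in which the charts, the coordinates $z$ and the sections $a,b$ depend smoothly on $\tau$. We require that a single family of charts follow each special point for all $\tau$.

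Near a non special point of $R$, the map $\pi|_R$ is a local diffeomorphism. There the restriction $\varphi_R$ of a function $\varphi$ to $R$ is a function of $z$, and we view it as a function on a neighbourhood in $Y$. Since $v(s)\neq0$ at such a point,
\begin{equation}\label{square}
x_0-(x_0)_R=s^2\cdot(\text{a holomorphic unit}).
\end{equation}
So $x-x_R$ is $s^2$ times a smooth section without zeros. It follows that the functions $s^2$ of two charts differ by a smooth unit. Taking a square root of $x-x_R$ as the coordinate $y$, we also see that each non special point of $R$ has a chart of type (i) with $b$ holomorphic.

The map $\pi|_R$ is a branched covering, ramified at the special points, and makes $R$ a Riemann surface. We define a holomorphic vector bundle
$$\sP\subset(\pi|_R)_*\hol_R$$
on $B$ by giving local frames. Over a small disc, an unramified sheet of $R$ contributes its characteristic function. A component through a special point contributes the two functions $1$ and $x_0|_R$, extended by zero to the other components. Note that $x_0|_R$ is $-2z^{3/2}$ in case (ii) and $z^{1/2}$ in case (iii).

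By Definition \ref{adapted},
$$p:=x|_R$$
is a smooth section of $\sP(1)$. We call it the \emph{branch section}. It is holomorphic if $f$ is. For an isotopy, the $\sP_\tau$ form a smooth family of holomorphic bundles.

\begin{lem}\label{move}
Let $\delta$ be a smooth section of $\sP(1)$ with sufficiently small supremum norm. Then there is an adapted covering $f'$, with the same $Y,\pi,R,C,\sP$ as $f$, whose branch section is $p+\delta$. The same holds for isotopies, with $f'_\tau=f_\tau$ whenever $\delta_\tau=0$.
\end{lem}

\Proof
Cover $B$ by finitely many discs with frames as above. Using a cut-off function, extend each member $q$ of a frame to a function $\hat q$ on the inverse image of the disc. We take $\hat q$ to vanish near $C$, and to be given near $R$ by the same formula ($0$, $1$ or $x_0$) as $q$. With a fixed partition of unity on $B$ write $\delta=\sum\delta_q\,q$, and put
$$x':=x+\sum(\delta_q\circ\pi)\,\hat q .$$
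Near a point of $R$, each $\hat q$ is an affine function of $x$ with coefficients depending smoothly on $z$. Hence $x'=a'(z)+b'(z)x_0$ on a neighbourhood independent of $\delta$, and $b'$ is close to $b$.

Outside these neighbourhoods and a neighbourhood of $C$, the map $\pi$ is a submersion and $x$ is an immersion on its fibres. The $\delta_q\circ\pi$ are small and constant on the fibres, so $x'$ has the same property.

For an isotopy we work over $B\times I$. At a special point $a'$ and $b'$ are unique, hence are defined for all $\tau$.
\QED

Let now $S$ be a smooth projective surface and $\phi:S\to\PP^2$ a finite map whose only singularities are folds and cusps. Assume that the ramification curve maps birationally onto the branch curve $D$, and that $D$ has only nodes and ordinary cusps. A general net in $|kL|$ gives such a map if $L$ is ample and $k$ is large. Blowing up a general point $o$ and its inverse image we get $f:Y\to\FF$, which we call a \emph{generic covering}.

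A generic covering is a holomorphic adapted covering. Over a branch of $D$ transversal to the ruling we have (i). At a cusp, $x$ is an unfolding of $y^3$, so in a suitable coordinate $y$ it equals $a(z)+y^3-3\kappa(z)y$. Here $\kappa$ is a coordinate because $R$ is smooth, and we have (ii). Where $D$ is tangent to a ruling, the Weierstrass theorem gives it an equation $(x-a(z))^2=\kappa(z)$, and we have (iii).

We recall the \emph{monodromy data} of $f$. Trivialize $\hol(1)$ outside a general point $\infty\in B$. In $B\setminus\{\infty\}$ choose a base value, and disjoint arcs from it to the values over which $D$ has a vertical tangent, a node or a cusp. The data consist of
\begin{itemize}
\item the resulting sequence of braids $H_j^{\nu_j}$, where $H_j$ is a half twist along an arc in the base fibre, and $\nu_j=1,2,3$ in the three cases;
\item the monodromy representation of the covering of the base fibre.
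\end{itemize}
Two sets of data are \emph{m-equivalent} \cite{ak} if they are related by Hurwitz moves, by simultaneous conjugation, and by insertion or deletion of adjacent factors $H^2,H^{-2}$. In the last move the two meridians at the ends of the arc of $H$ must map to disjoint transpositions.

\begin{teo}[Auroux \cite{au}, Auroux--Katzarkov \cite{ak}]\label{AK}
If $(S_1,L_1)$ and $(S_2,L_2)$ are symplectomorphic, then for $k$ large and divisible the generic coverings given by general nets in $|kL_1|$ and $|kL_2|$ have m-equivalent monodromy data.
\end{teo}

This is the K\"ahler case of their uniqueness theorem for approximately holomorphic coverings. In this case the sections can be taken holomorphic (cf.\ \cite{don,adky}), and the general nets form a connected set. Divisibility of $k$ removes the torsion in the difference of the first Chern classes.

The first part of the next proof is the standard reconstruction of a curve from its braid monodromy (cf.\ \cite{kt,kk}). We include it to keep track of our local forms.

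\begin{prop}\label{isotopy}
Generic coverings with m-equivalent monodromy data are isotopic as adapted coverings.
\end{prop}

\Proof
Consider compact curves $D\subset\hol(1)$ which, outside finitely many singular values in $B$, are locally disjoint unions of graphs of smooth sections. Near each singular value we allow two of the graphs to be replaced by
\begin{equation}\label{local}
(x-a)^2=b^2z^\nu\quad(\nu=1,2,3)\qquad\text{or}\qquad(x-a)^2=b^2\bar z^2\quad(\nu=-2),
\end{equation}
with $a,b$ smooth and $b\neq0$. Absorbing a unit in $b$, we take for $z$ a translate of the affine coordinate. In Definition \ref{adapted} this only rescales $y$ and $w$.

Suppose given a covering of $\FF\setminus D$ whose meridians act as transpositions, the two meridians at a point (\ref{local}) being equal, disjoint or non commuting according as $|\nu|=1,2,3$. The models (i)--(iii) complete it to an adapted covering. This works in families, and gives back $f$ if we start from a generic covering $f$. Over a node there are just two points of type (i).

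Hurwitz moves and conjugation amount to changing the arcs and the identification of the base fibre. We claim that two curves with the same data, for some such choices, are isotopic through curves of the above type. The isotopy then matches the coverings, as these are determined by their restriction to the base fibre.

First apply a compactly supported isotopy of $B\setminus\{\infty\}$, which is a translation near each singular value, and move the points of the base fibre. We may then assume that the singular values, the arcs and the base fibres agree. Let $T$ be the union of the arcs and of small discs around the singular values. Over each disc we deform $a$, $b$ and the remaining graphs to constants, with $b$ small.

Over one arc and its disc, the curve is now described by $\nu$ and by a path of configurations ending in one with two nearby points. The short segment joining these points, transported to the base fibre, is the arc of $H$. The braid $H^\nu$ determines this arc up to isotopy. Therefore the two paths belonging to our two curves, put end to end, carry a continuous family of arcs from one short segment to the other. Shrinking these arcs to short segments gives a homotopy between the two paths, through paths of the same kind.

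By homotopy extension we may thus assume that the curves agree over $T$. The complement of $T$ in $B$ is a $2$-cell, and the configuration space of $\C$ has $\pi_2=0$. So the curves are homotopic relative to $T$. Smoothing the homotopy away from the singular values proves the claim.

It remains to realize the insertion of $H^2,H^{-2}$; the claim then takes care of deletion as well. Over a small disc, placed between the appropriate arcs, bring two graphs close together along the arc of $H$. Write them as $a\pm\beta$. Deform $\beta$ relative to the boundary, through small smooth functions, until it has exactly two zeros, of the forms $bz$ and $b\bar z$. As the transpositions are disjoint, near these graphs the covering is a disjoint union of trivial sheets and of two double coverings, each branched along one graph. It therefore follows the deformation, with points of type (i) only.
\QED

\section{Blanchard families and integrable structures}

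Fix an integer $d\geq1$. Write $H^0(B,\hol(d))$ as the space of polynomials of degree $\leq d$ in a variable $\zeta$. Give it the Hermitian product for which the $\zeta^j$ are orthogonal and $\|\zeta^j\|^{-2}=\binom dj$. The polynomial of least norm with value $1$ at $z$ is then $(1+\bar z\zeta)^d/(1+|z|^2)^d$.

Let $E$ be the orthogonal sum of copies of this space, indexed by the pairs $(j,\epsilon)$ with $0\le j\le d$ and $\epsilon\in\{0,1\}$. Evaluation gives an exact sequence
$$0\to\sK\to E\otimes\hol_B\to U\to0,\qquad U:=\hol(d)^{2d+2}.$$
For $u\in U_z$ let $u^\perp\in E$ be its lift orthogonal to $\sK_z$.

Define a linear map $\ell:E\to H^0(B,\hol(1))$ as follows: on the copy $(j,\epsilon)$ it sends $\binom dj\zeta^j$ to $z^\epsilon$, and the other monomials to $0$. We write $\ell_z$ for $\ell$ followed by evaluation at $z$. Then $\rho(u):=\ell_z(u^\perp)$ is a smooth complex linear bundle map $\rho:U\to\hol(1)$, and in the affine coordinate
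\begin{equation}\label{rho}
\rho(u)=\sum_{j,\epsilon}u_{j\epsilon}\,\frac{z^\epsilon\,\bar z^j}{(1+|z|^2)^d}.
\end{equation}

\begin{lem}\label{dense}
Let $\sP_\tau$, $\tau\in I$, be a smooth family of holomorphic vector bundles on $B$, let $p_\tau$ be a smooth family of smooth sections of $\sP_\tau(1)$, and let $\eta>0$. For all large $d$ there is a smooth family of holomorphic sections $\sigma_\tau$ of $\sP_\tau\otimes U$ with
$$\sup|p_\tau+\rho(\sigma_\tau)|<\eta .$$
\end{lem}

\Proof
By semicontinuity there is $c$ such that $H^1(\sP_\tau(c-1))=0$ for all $\tau$. Then $\sP_\tau(c)$ is globally generated, and its spaces of sections have constant dimension, hence form a smooth bundle over $I$. Let $q_{1,\tau},\dots,q_{r,\tau}$ be a frame of this bundle. We can write $p_\tau=\sum_i\varphi_i\,q_{i,\tau}$, with $\varphi_i$ smooth sections of $\hol(1-c)$ over $B\times I$.

For an integer $e$, let $\mathcal A_e^d$ be the space of smooth sections of $\hol(e)$ over $B\times I$ of the form
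$$\frac{P(z,\bar z,\tau)}{(1+|z|^2)^d},\qquad P\text{ a polynomial},\quad\deg_zP\le d+e,\quad\deg_{\bar z}P\le d .$$
These spaces increase with $d$; call their union $\mathcal A_e$. The algebra $\mathcal A_0$ contains the constants, separates points and is stable under conjugation, so it is uniformly dense. As $\mathcal A_e$ is an $\mathcal A_0$-module without common zeros, it is uniformly dense too.

Approximate each $\varphi_i$ by an element of $\mathcal A^d_{1-c}$, with $d\geq c$, and write its numerator as $\sum_{j,\epsilon}P_{ij\epsilon}(z,\tau)z^\epsilon\bar z^j$, with $\deg_zP_{ij\epsilon}\le d-c$. By (\ref{rho}), the sections $\sigma_{j\epsilon}:=-\sum_iP_{ij\epsilon}\,q_{i,\tau}$ of $\sP_\tau(d)$ have the required property.
\QED

Next we construct the fibres. Let $A$ be the algebra of complex $n\times n$ matrices. We use the following \emph{group data}:
\begin{itemize}
\item a connected closed complex subgroup $G\subset GL(n,\C)$, and a discrete cocompact subgroup $\Gamma\subset G$;
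\item a lattice $\Lambda\subset A$ stable under left multiplication by $\Gamma$;
\item two holomorphic homomorphisms $\mu,\mu':\C^*\to G$ with diagonal values, such that $\mu(t)_{11}=t^{-1}$ and $\mu'(t)_{11}=1$.
\end{itemize}
Examples will be given in the next section.

Let $\EE:=E\otimes_\C A$ be the space of matrices with entries in $E$, on which $G$ acts by left multiplication. The monomial basis of $E$ identifies $\EE$ with $A^{\dim E}$. The group $\Pi:=\Lambda^{\dim E}\rtimes\Gamma$ acts freely, properly and cocompactly on $G\times\EE$ by
$$(g,m)\mapsto(\gamma g,\gamma m+\lambda).$$
The quotient $F$ is a torus bundle over $\Gamma\backslash G$.

Consider the holomorphic vector bundle $\WW:=(U\otimes A)\oplus(\sK^\vee\otimes A)$ on $B$, and the real linear maps
$$\varpi_z:\EE\to\WW_z,\qquad e\otimes\alpha\mapsto\big(e(z)\otimes\alpha,\ \langle\,\cdot\,,e\rangle|_{\sK_z}\otimes\bar\alpha\big).$$
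The decomposition $E=\sK_z^\perp\oplus\sK_z$ shows that $\varpi_z$ is bijective, and that
\begin{equation}\label{perp}
\varpi_z(u^\perp\otimes\alpha)=(u\otimes\alpha,0).
\end{equation}
For fixed $m$ the section $z\mapsto\varpi_z(m)$ is holomorphic, and $\gamma\in\Gamma$ acts on the two summands of $\WW$ through the constant matrices $\gamma$ and $\bar\gamma$. Hence $\Pi$ acts holomorphically on $G\times\WW$. The quotient
$$\sW:=\Pi\backslash(G\times\WW)\to B$$
is a holomorphic submersion, and is differentiably $B\times F$.

Let $f:Y\to\FF$ be an adapted covering, with a marked component $C_1$ of $C$, and put $Y^\circ:=Y\setminus(R\cup C)$. We extend $Y^\circ\times G$ to a smooth left principal $G$-bundle $Q\to Y$. If $g$ is the fibre coordinate over $Y^\circ$, the fibre coordinate $g'$ over a chart is defined by
\begin{equation}\label{glue}
g=g'\mu(s^2)\ \text{ near }R,\qquad g=g'\mu'(1/x)\ \text{ near }C_1,
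\end{equation}
and by $g=g'$ near the rest of $C$. Here $x$ is written in a holomorphic frame of $\hol(1)$. The transition functions are smooth by (\ref{square}). We put
$$Z(f):=\Pi\backslash(Q\times\EE),$$
a bundle over $Y$ with fibre $F$. If $f$ is holomorphic, so is $Q$. In that case $\varpi$ identifies $Z(f)$ with the complex manifold $\Pi\backslash(Q\times_B\WW)$. We call this the \emph{standard structure}; for it $Z(f)\to Y$ is a holomorphic submersion.

\begin{df}
A {\bf lifting} of $f$ is a pair of holomorphic sections $h$ of $\sP(1)$ and $\sigma$ of $\sP\otimes U$ such that $p=h-\rho(\sigma)$.
\end{df}

In this definition and in the next proposition we allow $\ell$ and $\rho$ to be replaced by $t\ell$ and $t\rho$, with $t\in I$.

\begin{prop}\label{integrable}
A lifting of $f$ gives a complex structure on $Z(f)$, with the following properties.

1) An isotopy with a smooth family of liftings, and a smoothly varying $t$, gives a smooth family of complex structures.

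2) If $\sigma=0$, the structure depends only on $f$ and $t$. If moreover $f$ is holomorphic and $t=0$, it is the standard structure.
\end{prop}

\Proof
{\it Step 1: extending $\sigma$ to $Y$.} Choose the charts of type (i) with $b$ holomorphic. In each chart we have, on $R$,
$$h=a_0(z)+b_0(z)x_0,\qquad\sigma=a_1(z)+b_1(z)x_0,$$
with holomorphic coefficients. In cases (ii) and (iii) these are unique. In case (i), where $x_0|_R=0$, we take $b_0=b$ and $b_1=0$. The equation $p=h-\rho(\sigma)$ gives in all cases
\begin{equation}\label{ab}
a=a_0-\rho(a_1),\qquad b=b_0-\rho(b_1).
\end{equation}
Put $\theta_{loc}:=a_1+b_1x_0$ on the whole chart. Then
\begin{equation}\label{holo}
x+\rho(\theta_{loc})=a_0+b_0x_0 .
\end{equation}
By (\ref{square}), near a non special point of $R$ the section $\theta_{loc}$ differs from $\sigma$, viewed as a function of $z$, by a multiple of $s^2$. So the sections $\theta_{loc}$ of two charts differ by a smooth multiple of $s^2$. A partition of unity gives a smooth section $\theta$ of $\pi^*U$ on $Y$ which vanishes near $C$, and differs in each chart from $\theta_{loc}$ by a smooth multiple of $s^2$. If $\sigma=0$, then $\theta=0$.

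\smallskip
{\it Step 2: the structure over $Y^\circ$.} Let $I_{11}\in A$ be the matrix with entry $1$ in position $(1,1)$ and zeros elsewhere. On $Y^\circ\times G\times\EE$ put
$$\hat m:=m+\theta^\perp\otimes gI_{11},\qquad
\Psi:=\Big(g,\ x+\ell_z\big((g^{-1}\hat m)_{11}\big),\ \varpi_z(\hat m)\Big).$$
The map $\Psi$ takes values in the product of $G$ with the total space of $\hol(1)\oplus\WW$. It is a local diffeomorphism, since it is obtained from $f\times{\rm id}$ by two shears and the identification $\varpi$. Let $J$ be the pull back of the complex structure of the target.

Under $(\lambda,\gamma)\in\Pi$, the matrix $\hat m$ becomes $\gamma\hat m+\lambda$. So $\Psi$ is equivariant for the action on the target which is the given one on $G\times\WW$, and which translates the $\hol(1)$-coordinate by $\ell_z\big(((\gamma g)^{-1}\lambda)_{11}\big)$. This action is holomorphic. Hence $J$ is $\Pi$-invariant.

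\smallskip
{\it Step 3: $J$ extends smoothly across $R$.} Work over one chart. By (\ref{glue}),
\begin{equation}\label{weights}
gI_{11}=s^{-2}g'I_{11},\qquad(g^{-1}m)_{11}=s^2(g'^{-1}m)_{11}.
\end{equation}
By the first formula, changing $\theta$ by a smooth multiple of $s^2$ composes $\Psi$ with a translation of $m$ which is smooth across $R$. We may therefore assume $\theta=\theta_{loc}$.

Give $Q$ the complex structure with coordinates $(y,w,g')$. By (\ref{perp}) and (\ref{holo}),
$$\Psi=\Big(g,\ a_0+b_0x_0+\ell_z\big((g^{-1}m)_{11}\big),\ \varpi_z(m)+\big((a_1+b_1x_0)\otimes gI_{11},0\big)\Big).$$
For fixed $m$ this is holomorphic on $Q$, away from $R$. Thus on the summand $TQ$ of the tangent bundle $TQ\oplus\EE$, the tensor $J$ is the complex structure of $Q$, and it extends.

Let $\xi$ be the vector field on $Q$ with $\xi(z)=0$, $\xi(g)=0$ and $\xi(x_0)=s^2$. It projects to $s\,v$ on $Y$. Differentiating $g'=g\,\mu(s^2)^{-1}$ gives
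$$g'^{-1}\xi(g')=-2\,v(s)\,\dot\mu,$$
where $\dot\mu$ is the derivative of $\mu$ at $1$. So $\xi$ is holomorphic across $R$.

For $c\in\C$ and $e\in\EE$, view $c\xi+e$ as a real tangent vector. Its image under $d\Psi$ is tangent to the fibre of $\hol(1)\oplus\WW$. By (\ref{weights}) this image is obtained by multiplying by $s^2$ the first component of
$$\Phi(c,e):=\Big(cb_0+\ell_z\big((g'^{-1}e)_{11}\big),\ \varpi_z\big(e+c\,b_1^\perp\otimes g'I_{11}\big)\Big).$$
The real linear map $\Phi:\C\oplus\EE\to\hol(1)_z\oplus\WW_z$ depends smoothly on the point of $Q$, also over $R$. It is bijective everywhere. Indeed, if $\Phi(c,e)=0$ then $e=-c\,b_1^\perp\otimes g'I_{11}$, and by (\ref{ab}) the first component is $c\,(b_0-\rho(b_1))=cb$. As $b\neq0$, we get $c=0$ and $e=0$.

Multiplication by $s^2$ is complex linear. Therefore, over $Y^\circ$,
$$Je=c\,\xi+e',\qquad\text{where }(c,e')=\Phi^{-1}\big(i\,\Phi(0,e)\big).$$
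The right hand side is smooth across $R$, as we wanted.

\smallskip
{\it Step 4: $J$ extends smoothly across $C$.} Here $\theta=0$, and $f$ induces a complex structure on $Y$ and on $Q$. Again $\Psi$ is holomorphic on $Q$ for fixed $m$. Let $\xi$ be the vector field with $\xi(z)=0$, $\xi(g)=0$ and $\xi(x)=1$. Both $\xi(1/x)=-1/x^2$ and $\xi(\log x)=1/x$ are holomorphic along $C$, so $\xi$ is holomorphic on $Q$. Moreover $(g^{-1}m)_{11}=(g'^{-1}m)_{11}$. The argument of Step 3 applies with $b_0=1$, $b_1=0$, and with $1$ in place of $s^2$.

\smallskip
{\it Step 5: conclusion.} By continuity, on all of $Q\times\EE$ the tensor $J$ is $\Pi$-invariant, satisfies $J^2=-1$, and has vanishing Nijenhuis tensor. By the Newlander--Nirenberg theorem it is a complex structure on $Z(f)$.

All the choices can be made smoothly in a parameter, which gives 1). If $\sigma=0$ then $\theta=0$, and $\Psi$ depends only on $f$ and $t$. If also $t=0$, then $\Psi=(g,x,\varpi_z(m))$, which for holomorphic $f$ is holomorphic in the standard structure. This gives 2).
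\QED

\section{On the deformation equivalence of the total spaces}

\begin{prop}\label{path}
Let $f_0,f_1$ be holomorphic adapted coverings, joined by an isotopy which respects the marked curves $C_1$. For all large $d$ and any group data, the standard structures on $Z(f_0)$ and $Z(f_1)$ are joined by a path of complex structures on one differentiable $F$-bundle over a $4$-manifold.
\end{prop}

\Proof
We may assume that the isotopy is constant on $[0,\frac14]$ and on $[\frac34,1]$. Choose a smooth function $\beta:I\to I$ which vanishes at $0$ and $1$, and equals $1$ on $[\frac14,\frac34]$. Let $\sigma_\tau$ be given by Lemma \ref{dense}, with $\eta$ so small that Lemma \ref{move} applies to
$$\delta_\tau:=-\beta(\tau)\big(p_\tau+\rho(\sigma_\tau)\big).$$
We obtain a new isotopy $f'_\tau$ from $f_0$ to $f_1$, with branch sections
$$p_\tau+\delta_\tau=(1-\beta)p_\tau-\rho(\beta\sigma_\tau).$$
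The section $(1-\beta)p_\tau$ is holomorphic, because $p_\tau$ is holomorphic wherever $\beta\ne1$. So $\big((1-\beta)p_\tau,\ \beta\sigma_\tau\big)$ is a smooth family of liftings. By Proposition \ref{integrable}, it joins the structures given by the liftings $(p_0,0)$ and $(p_1,0)$ for $t=1$.

For $i=0,1$, the pair $(p_i,0)$ is a lifting of $f_i$ for every $t$. Letting $t$ decrease to $0$, we reach the standard structure on $Z(f_i)$.

Finally, the family of the manifolds $Y_\tau$ with their principal bundles $Q_\tau$ is differentiably trivial over $I$. Hence all these structures live on one bundle.
\QED

To untwist the bundle $Q$ we use a standard argument of semi-topological $K$-theory (cf.\ \cite{fw}). Write $\sV\sim\sV'$ if two vector bundles on a projective manifold are joined by a chain of algebraic families of bundles with connected bases.

\begin{lem}\label{untwist}
Let $D_1,\dots,D_r$ be divisors on a smooth projective surface $Y$ with $\sum D_j^2=0$, and put $\sV:=\bigoplus_j\big(\hol(D_j)\oplus\hol(-D_j)\big)$. For all large $n$ we have $\sV\oplus\hol^{n-2r}\sim\hol^n$, through families with trivial determinant.
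\end{lem}

\Proof
Let $K'$ be the group completion of the monoid of vector bundles modulo $\sim$. An extension deforms to the direct sum, so there is a homomorphism $K_0(Y)\to K'$. All points of $Y$ have the same class in $K'$, as one sees by restricting a finite locally free resolution of the diagonal of $Y\times Y$ to the slices $Y\times\{q\}$.

The class $[\sV]-[\hol^{2r}]\in K_0(Y)$ has rank zero and trivial determinant, hence is a combination of classes of points. By Riemann--Roch the sum of the coefficients is $\sum D_j^2=0$. So the class vanishes in $K'$, that is, $\sV\oplus\sG\sim\hol^{2r}\oplus\sG$ for some vector bundle $\sG$.

For a sufficiently ample line bundle $H$, the bundle $\sG$ is a quotient of a sum of copies of $H^{-1}$, and $H^{-1}$ is a subbundle of a trivial bundle. Hence $\sG\oplus\sG'\sim\hol^{e}$ for some $\sG'$ and $e$. Adding $\sG'$ gives $\sV\oplus\hol^e\sim\hol^{2r+e}$. It remains to add to each family of the chain the inverse of its determinant, and any number of trivial summands.
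\QED

\begin{teo}\label{coverings}
Let $f_i:Y_i\to\FF$, $i=1,\dots,N$, be generic coverings with m-equivalent monodromy data.

1) For suitable $d$ and group data with $G=SL(n,\C)$, the manifolds $Y_i\times_B\sW$ are deformation equivalent.

2) For suitable $d$ and group data with $G\cong\C^*$, the manifolds $Z(f_i)$ with their standard structures are deformation equivalent. The fibres of $Z(f_i)\to Y_i$ are quotients of a complex affine space by a solvable group of affine transformations.

In each case the equivalence is given by paths of complex structures on one $F$-bundle over a $4$-manifold $M$, whose projection is, at the ends of the paths, the map to $Y_i$. In case 1) this bundle is trivial.
\end{teo}

\Proof
By Proposition \ref{isotopy} there are isotopies from $f_1$ to each $f_i$. Mark a curve $C_1$ on $Y_1$ and transport it along them. Take $d$ so large that Proposition \ref{path} applies to all these isotopies.

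1) We have $C_1^2=-1$, and the number $R^2$ is the same for all $i$. On the surface $S$ covering $\PP^2$, the curve $R$ has class $K_S+3H$, with $H$ the pull back of a line. This class is nef by the cone theorem, so $R^2\geq0$. Lemma \ref{untwist} applies to the divisor $2R$ together with $4R^2$ copies of $C_1$. Choose $n$ large enough for all $i$, and let $G=SL(n,\C)$,
$$\mu(t)={\rm diag}(t^{-1},t,1,\dots,1),$$
$$\mu'(t)={\rm diag}(1,1,t^{-1},t,\dots,t^{-1},t,1,\dots,1),$$
where the pair $t^{-1},t$ occurs $4R^2$ times in $\mu'$.

Let $\Lambda$ be an order in a central division algebra of degree $n$ over $\mathbb Q(i)$. It is a lattice in the tensor product of the algebra with $\mathbb R$, which is $A$. Its elements of reduced norm one form a discrete cocompact subgroup $\Gamma$ of $G$ \cite{bhc}. These are our group data.

By Proposition \ref{path}, the manifolds $\Pi\backslash(Q_i\times_B\WW)$ are deformation equivalent. By (\ref{glue}), the vector bundle associated with $Q_i$ is the bundle of Lemma \ref{untwist}. So $Q_i$ is joined to $Y_i\times G$ by a chain of holomorphic families of principal $G$-bundles on $Y_i$. Each family induces a family of compact complex manifolds $\Pi\backslash(Q\times_B\WW)$, fibred over $Y_i$. For $Q=Y_i\times G$ this manifold is $Y_i\times_B\sW$, which is differentiably $Y_i\times F$.

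2) Let $n=2$ and $\mu(t)={\rm diag}(t^{-1},t)$. Let $G$ be the image of $\mu$, let $\mu'$ be trivial, and let $\Gamma$ be generated by $\mu(3+2\sqrt2)$. Let $\Lambda$ consist of the matrices whose first row has entries in $\Z[i,\sqrt2]$, and whose second row is obtained from the first by $\sqrt2\mapsto-\sqrt2$. This is a $\Gamma$-stable lattice, so Proposition \ref{path} applies.

A fibre of $Z(f_i)\to Y_i$ is $\Pi\backslash(\C^*\times\WW_z)$. Its universal covering is $\C\times\WW_z$. The covering group $\Lambda^{\dim E}\rtimes\Z^2$ is solvable, and acts by translations on $\C$ and by affine maps on $\WW_z$.
\QED

The lines through $o$ cut out a general pencil in a general net. Theorems \ref{AK} and \ref{coverings} therefore give the result stated in the introduction.

\begin{teo}\label{main}
Let $(S_1,L_1),\dots,(S_N,L_N)$ be symplectomorphic polarized smooth projective surfaces. For $k$ large and divisible, let $Y_i\to\PP^1$ be obtained by blowing up the base points of a general pencil in $|kL_i|$. Then all the conclusions of Theorem \ref{coverings} hold for the $Y_i$.
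\end{teo}

\begin{cor}\label{many}
For each $N$ there are a compact $4$-manifold $M$, a compact manifold $F$, and $N$ complex structures in one connected component of $\sC(M\times F)$ with the following property. Each makes the first projection a holomorphic submersion onto a surface of general type, and no two of these surfaces are deformation equivalent.

The same holds with $M\times F$ replaced by a bundle over $M$ whose fibres, for each of the $N$ structures, are quotients of a complex affine space by a solvable group.
\end{cor}

\Proof
Apply Theorem \ref{main} to the surfaces of Manetti, polarized by their canonical bundles. If two of the blow ups $Y_i$ were deformation equivalent, their minimal models would be so too \cite{ii}.
\QED

\begin{oss}
The variation of the periods of $\WW$ is what makes $\rho$ non holomorphic, and Lemma \ref{dense} depends on this. The dimension of the base enters through the fact that a topological branched covering $R\to\PP^1$ is automatically holomorphic. For a threefold, $R$ would be a branched covering of $\PP^2$, where this is no longer true. These are the two points at which a new idea is needed to reach holomorphic products, or bases of higher dimension.
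\end{oss}

\end{document}
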